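\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\D}{\vec{\Delta}}
\newcommand{\B}{\mathcal B}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Gaussian estimates and topology]{Gaussian heat kernel estimates: from topology to functions and forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider complete non-parabolic Riemannian manifolds on which the negative part of the Ricci curvature is small at infinity, in the sense of Coulhon, Devyver and Sikora, and we prove that their Gaussian estimates are decided by topology alone. Volume doubling and the Li--Yau bounds for the heat kernel and its gradient hold if and only if there is only one end. The Riesz transform is then bounded on $L^p$ for all $1<p<\infty$. The heat kernel on one-forms is Gaussian as well if and only if $H^1_c(M)=\{0\}$. We assume no doubling, no volume growth rate, no Sobolev inequality and no heat kernel bound.
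\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the results}

\subsection{Preliminaries}

On a complete manifold with non-negative Ricci curvature, the heat kernel and its gradient satisfy the estimates of Li and Yau \cite{LY}, the heat kernel on $1$-forms is Gaussian, and the Riesz transform is bounded on $L^p$ for $1<p<\infty$ \cite{Bak}. How much of this survives when the curvature is only controlled at infinity? Coulhon, Devyver and Sikora \cite{CDS} expressed the expectation that smallness of the negative curvature at infinity should suffice, together with geometric assumptions that exclude multiple ends. Their own theorem takes volume doubling and the Gaussian upper bound on functions as hypotheses, and requires the absence of certain harmonic forms. We show that, in the presence of their curvature condition, all these analytic hypotheses can be replaced by topological ones, which are also necessary.

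Throughout, $(M,g)$ is a complete, connected, non-compact Riemannian manifold of dimension $n\geq3$. We write $\mu$ for its Riemannian measure, $V(x,r)$ for the volume of the ball $B(x,r)$, and $u_B=\fint_Bu$ for the mean of $u$ over $B$. The Laplacian $\Delta=-\dv\nabla$ has heat kernel $p_t$, and the Hodge Laplacian on $1$-forms, $\D=dd^*+d^*d=\nabla^*\nabla+\Ric$, has heat kernel $\vec p_t$. The symbols $\lesssim$, $\gtrsim$, $\simeq$ hide constants that may depend on $M$. We are interested in the following properties, required for all $x,y\in M$ and $r,t>0$:
\begin{gather}
V(x,2r)\lesssim V(x,r),\tag{$V\!D$}\label{VD}\\
\frac{e^{-Cd^2(x,y)/t}}{V(x,\sqrt t)}\lesssim p_t(x,y)\lesssim\frac{e^{-d^2(x,y)/Ct}}{V(x,\sqrt t)},\tag{$LY$}\label{LY}\\
|\nabla_xp_t(x,y)|\lesssim\frac{e^{-d^2(x,y)/Ct}}{\sqrt t\,V(x,\sqrt t)},\tag{$G$}\label{G}\\
\|\vec p_t(x,y)\|\lesssim\frac{e^{-d^2(x,y)/Ct}}{V(x,\sqrt t)}.\tag{$\vec{U\!E}$}\label{vUE}
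\end{gather}
The upper bound in \eqref{LY} is called $(U\!E)$.

We shall use two known characterisations. By the theorem of Grigor'yan and Saloff-Coste \cite{SC}, \eqref{LY} is equivalent to the parabolic Harnack inequality, and also to the conjunction of \eqref{VD} and
\begin{equation}\tag{$P$}\label{P}
\int_B|u-u_B|^2\lesssim r^2\int_B|\nabla u|^2,\qquad B=B(x,r).
\end{equation}
By \cite[Corollary 1.4]{CJKS}, under \eqref{VD} and $(U\!E)$, the estimate \eqref{G} is equivalent to
\begin{equation}\tag{$RH_\infty$}\label{RH}
\sup_B|\nabla u|\lesssim\frac1r\fint_{2B}|u|\qquad\text{for $u$ harmonic in }2B=B(x,2r),
\end{equation}
and also to
\begin{equation}\label{GBE}
|\nabla e^{-t\Delta}u|^2\lesssim e^{-ct\Delta}|\nabla u|^2,\qquad u\in C_0^\infty(M),\ t>0.
\end{equation}

Recall that $M$ is non-parabolic if it has a minimal positive Green function $G$. In that case (see \cite{Gr}) the completion $\mathcal D$ of $C_0^\infty(M)$ for the norm $\|du\|_2$ embeds in $W^{1,2}_{loc}$, and
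\begin{equation}\label{NP}
\int_1^\infty\frac{t\,dt}{V(x,t)}<\infty .
\end{equation}
Let $W(x)=\|\Ric_-(x)\|$ be the size of the negative part of the Ricci tensor. The curvature condition of \cite{CDS} is that $M$ is non-parabolic and that, for some compact set $K_0$,
\begin{equation}\tag{$K$}\label{K}
\sup_{x\in M}\int_{M\setminus K_0}G(x,y)W(y)\,d\mu(y)<1.
\end{equation}
Most of our work only needs the weaker condition that $M$ is non-parabolic and
\begin{equation}\tag{$K_*$}\label{K*}
\sup_{x\in M}\int_{M\setminus K_0}G(x,y)W(y)\,d\mu(y)<\frac{n-1}{n-2}.
\end{equation}
Neither condition restricts the geometry or the topology of $K_0$. Both hold on every non-parabolic manifold with $\Ric\geq0$ outside a compact set.

Let us review what is known. Following earlier work in \cite{CZ,D1}, it is proved in \cite{CDS} that if \eqref{VD}, $(U\!E)$ and \eqref{K} hold, and $V(x_0,r)\gtrsim r^\kappa$ for $r\geq1$ with $\kappa>2$, then \eqref{vUE} is equivalent to the \emph{strong subcriticality} of $\D$. This means that for some $\eps>0$,
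\[
\langle\Ric_-\omega,\omega\rangle\leq(1-\eps)\langle(\nabla^*\nabla+\Ric_+)\omega,\omega\rangle,\qquad\omega\in C_0^\infty(T^*M).
\]
When $\kappa>4$, it is also equivalent to $\Ker_{L^2}(\D)=\{0\}$. The estimates \eqref{LY} and \eqref{G} then follow. Under further assumptions, Devyver \cite{D2} obtained \eqref{G} in the presence of $L^2$ harmonic forms that decay fast enough. He left open the case of one-ended manifolds that are Euclidean at infinity \cite[Problem 1.25]{D2}.

The Riesz transform $d\Delta^{-1/2}$ is now known to be bounded for $1<p\leq2$ on every complete non-compact manifold \cite{CJLL}. For $p>2$, He \cite[Corollary C]{He} recently proved a conjecture of Devyver: it is bounded on a one-ended manifold that satisfies a Sobolev inequality of dimension $\nu>2$, has uniform volume growth of order $\nu$, and has $W\in L^{\nu/2-\eps}\cap L^\infty$.

In another direction, \eqref{VD} and \eqref{P} can be deduced from Kato bounds on $W$ \cite{Ca,CMT}. There the smallness is imposed on the whole manifold.

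\subsection{The results}

Our main result concerns the heat kernel on functions.

\begin{Thm}\label{main}
Let $M$ satisfy \eqref{K*}. The following are equivalent:
\begin{enumerate}
\item[i)] $M$ has only one end.
\item[ii)] \eqref{LY} holds.
\item[iii)] \eqref{VD}, \eqref{LY} and \eqref{G} hold.
\end{enumerate}
\end{Thm}

\begin{Cor}\label{riesz}
If $M$ satisfies \eqref{K*} and has only one end, then \eqref{GBE} holds, and for every $p\in(1,\infty)$,
\[
\||\nabla u|\|_p\simeq\|\Delta^{1/2}u\|_p,\qquad u\in C_0^\infty(M).
\]
\end{Cor}

For forms, the relevant invariant is the compactly supported de Rham cohomology $H^1_c(M)$.

\begin{Thm}\label{forms}
Let $M$ satisfy \eqref{K}. The following are equivalent:
\begin{enumerate}
\item[i)] \eqref{VD}, $(U\!E)$ and \eqref{vUE} hold.
\item[ii)] $\D$ is strongly subcritical.
\item[iii)] $M$ has only one end and $\Ker_{L^2}(\D)=\{0\}$.
\item[iv)] $H^1_c(M)=\{0\}$.
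\end{enumerate}
\end{Thm}

Both theorems rest on the following Liouville theorem. We call a closed and coclosed $1$-form a \emph{harmonic field}. On a complete manifold, the elements of $\Ker_{L^2}(\D)$ are harmonic fields.

\begin{Thm}\label{fields}
Let $M$ satisfy \eqref{K*} and have only one end. Every harmonic field $\omega$ that tends to zero at infinity can be written $\omega=\alpha+dy$, where $\alpha$ is smooth, closed and compactly supported, and $y\in\mathcal D$. In particular $\omega\in L^2$, and $\omega=0$ if $\omega$ is exact. Moreover, $\Ker_{L^2}(\D)$ is isomorphic to $H^1_c(M)$.
\end{Thm}

\begin{Rem}
Theorem \ref{main} and Corollary \ref{riesz} give the conclusions of \cite[Corollary 1.13]{CDS} for the Riemannian measure. Of its hypotheses only \eqref{K} remains, and the others are replaced by the necessary condition that $M$ has one end. Theorem \ref{forms} shows that the $L^2$ criterion of \cite{CDS} needs no volume growth rate on one-ended manifolds.

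The hypotheses of \cite[Corollary C]{He} imply \eqref{K}, because the Sobolev inequality gives $p_t\lesssim t^{-\nu/2}$. That result is thus contained in Corollary \ref{riesz}, and Theorem \ref{main} strengthens it to the pointwise bound \eqref{G}. Theorem \ref{main} also gives a positive answer to \cite[Problem 1.25]{D2} in every dimension $n\geq3$.
\end{Rem}

\begin{Rem}
The constant $\frac{n-1}{n-2}$ in Theorem \ref{main} is optimal; see Proposition \ref{sharp}.
\end{Rem}

\begin{Rem}\label{cone}
Non-parabolicity cannot be dropped. Give $\R^2$ a rotationally symmetric metric which, outside a compact set, is a flat cone of angle $2\pi c$ with $c>1$, and take its product with a flat torus. This manifold is flat at infinity, satisfies \eqref{LY}, and has $H^1_c=\{0\}$. It carries a non-constant harmonic function that grows like $r^{1/c}$, so \eqref{RH} and \eqref{G} fail.

On the other hand, nothing is lost by assuming $n\geq3$. A surface satisfying \eqref{K} would be conformal to a complete surface with non-negative curvature at infinity, and such a surface is parabolic.
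\end{Rem}

\subsection{Strategy for the proof of the main result}

The implication i)$\Rightarrow$iii) has four steps.

\begin{enumerate}
\item Condition \eqref{K*} provides a bounded function $w$ such that $e^{2w}g$ satisfies a volume comparison away from a compact set $K$, and such that $(e^{-w}|\omega|)^q$ is subharmonic there for every harmonic field $\omega$. The conformal change is that of Carron, Mondello and Tewodrose \cite{CMT}, and the comparison is that of Wylie and Yeroshkin \cite{WY}. The constant $\frac{n-1}{n-2}$ also appears in the spectral comparison theorems of \cite{AX}.

\item The outer boundaries of large balls are connected, and are covered by boundedly many balls far from $K$. This follows Liu \cite{Liu} and Li and Tam \cite{LT1,LT2}.

\item We prove Theorem \ref{fields}, which is the heart of the paper. Subharmonicity alone bounds $|\omega|$ by a power of the Green function, and this is too weak when the volume grows slowly. We therefore deform $\lambda\omega$, within its cohomology class, into a solution of a nonlinear equation $d^*\Phi(\eta)=0$, in the manner of nonlinear Hodge theory \cite{SS}. The map $\Phi$ is the identity on small forms and is \emph{bounded}. A Bochner inequality survives for $|\Phi(\eta)|$, and the negative curvature in $K$ contributes to it an amount that is independent of $\lambda$. Since large spheres have large capacity, the nonlinear regime is then confined to a fixed compact set. Letting $\lambda\to\infty$ gives the theorem.

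\item By compactness, Theorem \ref{fields} yields a maximum principle, valid across $K$, for gradients of harmonic functions. It gives \eqref{RH} directly. Applied to the Green function, it gives the volume estimate needed for \eqref{VD} and \eqref{P}.
\end{enumerate}

\subsection{Plan of the paper}

Sections \ref{s2}, \ref{s3} and \ref{s4} carry out the first three steps. Theorem \ref{main} and Corollary \ref{riesz} are proved in Section \ref{s5}, and Theorem \ref{forms} in Section \ref{s6}. Section \ref{s7} shows that the constant is optimal. Condition \eqref{K*} is assumed in Sections \ref{s2} to \ref{s6}.

\section{A gauge function and local estimates}\label{s2}

Set $\beta_0=\frac{n-2}{n-1}$.

\begin{Lem}\label{gauge}
There exist $\beta>\beta_0$, a smooth compact domain $K$, and a smooth bounded function $w$ on $M$ such that
\begin{equation}\label{w}
\Delta w\geq W+\beta|\nabla w|^2\qquad\text{on }M\setminus K.
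\end{equation}
\end{Lem}

\begin{proof}
Take $K$ containing a neighbourhood of $K_0$. Green potentials of test functions are bounded, so a partition of unity produces positive functions $\zeta$ with $\|G\zeta\|_\infty$ arbitrarily small. Choose a smooth $W'$ with $\mathbf 1_{M\setminus K}W\leq W'\leq\mathbf 1_{M\setminus K_0}W+\zeta$. By \eqref{K*}, we can arrange that $\beta\|GW'\|_\infty<1$ for some $\beta>\beta_0$. A Neumann series then gives a bounded solution $\phi\geq1$ of $\phi=1+\beta G(W'\phi)$. It is smooth and satisfies $\Delta\phi=\beta W'\phi$. Take $w=\beta^{-1}\log\phi$.
\end{proof}

Fix an even integer $q\geq\beta\beta_0/(\beta-\beta_0)$. A \emph{profile} is a smooth concave function $S$ on $[0,\infty)$ such that $S'>0$ and $S(\theta)=\theta$ for $\theta\leq1$. Given a profile and a smooth $1$-form $\eta$, set
\begin{equation}\label{not}
\theta=e^{-w}|\eta|,\qquad\Phi(\eta)=\frac{S(\theta)}{\theta}\,\eta,\qquad s=S(\theta)^q,\qquad\Lambda=\frac{S(\theta)}{\theta S'(\theta)}\geq1.
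\end{equation}
Let $\B$ be the endomorphism of $TM$ equal to $1$ in the direction of $\eta^\sharp$ and to $\Lambda$ on its orthogonal complement. Where $\theta\leq1$, we have $\Phi(\eta)=\eta$ and $\B=I$. Thus $\Phi(\eta)$, $s$ and $\B$ are smooth, and $I\leq\B\leq\Lambda I$.

\begin{Lem}\label{bochner}
If $d\eta=0$ and $d^*\Phi(\eta)=0$ on an open set, then on that set
\begin{equation}\label{boch}
\dv(\B\nabla s)\geq-C\,\mathbf 1_K\,s,
\end{equation}
where $C$ is independent of $S$ and $\eta$. In particular, if $\omega$ is a harmonic field, then $(e^{-w}|\omega|)^q$ is subharmonic outside $K$.
\end{Lem}

\begin{proof}
At a zero of $\eta$ the function $s$ has a minimum, and \eqref{boch} is clear. Elsewhere, let $N=\eta^\sharp/|\eta|$. We start from the identity
\[
\dv\big(\nabla_NN-(\dv N)N\big)=\tr\big((\nabla N)^2\big)-(\dv N)^2+\Ric(N,N).
\]
The endomorphism $\nabla N$ takes values in $N^\perp$, and it is symmetric on $N^\perp$ because $\eta$ is closed. Hence $\tr((\nabla N)^2)\geq(\dv N)^2/(n-1)$, and the right-hand side is at least $-\beta_0(\dv N)^2-W$.

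Put $\ell=\log S(\theta)$. Since $\Phi(\eta)^\sharp=e^{\ell+w}N$ is divergence free, $\dv N=-\partial_N(\ell+w)$. Since $\eta$ is closed, $\nabla_NN$ is the projection onto $N^\perp$ of $\nabla\log|\eta|=\Lambda\nabla\ell+\nabla w$. Therefore
\[
\nabla_NN-(\dv N)N=\B\nabla\ell+\nabla w.
\]
By \eqref{w} and the choice of $q$,
\[
\dv(\B\nabla\ell)\geq\beta|\nabla w|^2-\beta_0|\nabla\ell+\nabla w|^2-C\mathbf 1_K\geq-q|\nabla\ell|^2-C\mathbf 1_K.
\]
As $\B\geq I$ and $s=e^{q\ell}$, this proves \eqref{boch}. The last assertion is the case $S(\theta)=\theta$.
\end{proof}

\emph{From now until the end of Section \ref{s6}, distances, balls and geodesics are those of $\tilde g=e^{2w}g$.} The measure, the norms and the differential operators remain those of $g$. Since $w$ is bounded, the estimates we want to prove are not affected. Fix $o\in K$ and write $|x|=d(o,x)$. After multiplying $g$ by a constant, we may assume that $K\subset B(o,1)$.

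The next two lemmas hold with the same constants on the universal cover of $M$, with $K$ replaced by its preimage and $|x|$ by its lift.

\begin{Lem}\label{jacobi}
Let $J(t)$ be the density of $\mu$ in polar coordinates centred at $x$, along a minimising geodesic from $x$ that avoids $K$. Then
\begin{equation}\label{J}
J(t)\lesssim(t/t')^{n-1}J(t'),\qquad0<t'\leq t.
\end{equation}
Consequently, if $E\subset\{t_1\leq d(x,\cdot)\leq t_2\}$ is a Borel set and all minimising geodesics from $x$ to $E$ avoid $K$, then for $0<r\leq t_2$,
\begin{equation}\label{BG}
\mu\big(E\setminus B(x,r)\big)\lesssim\Big(\frac{t_2}r\Big)^{n-1}\frac{t_2-t_1}r\,V(x,r).
\end{equation}
\end{Lem}

\begin{proof}
Let $f=(n-2)w$. The conformal change formulas and \eqref{w} give, outside $K$,
\[
\widetilde{\Ric}+\tilde\nabla^2f+\frac{df\otimes df}{n-1}=\Ric+(\Delta w)g-\beta_0\,dw\otimes dw\geq0.
\]
Let $j^{n-1}\simeq J$ be the polar density of the volume of $\tilde g$, and let $b=e^{f/(n-1)}\simeq1$. Along the geodesic,
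\[
\frac{j''}j\leq-\frac{\widetilde{\Ric}(\partial_t,\partial_t)}{n-1}\leq\frac{b''}b,
\]
so $(b^2(j/b)')'\leq0$. Thus $j/b$ is a concave function of $\tau=\int_0^tb^{-2}\simeq t$, and it vanishes at $0$. Hence $j/(b\tau)$ is non-increasing, which gives \eqref{J}. For $r\leq t\leq t_2$, it follows that $J(t)\lesssim(t_2/r)^{n-1}r^{-1}\int_0^rJ$. Integrating this proves \eqref{BG}.
\end{proof}

Following the terminology of \cite{GS}, we call $B(x,r)$ \emph{remote} if $|x|\geq2$ and $r\leq|x|/100$. Then $B(x,50r)$ does not meet $K$.

\begin{Lem}\label{remote}
The following hold uniformly over remote balls $B=B(x,r)$.
\begin{enumerate}
\item[a)] $\mu(10B)\lesssim(r/t)^nV(y,t)$ for $y\in10B$ and $t\leq10r$.
\item[b)] For $p=1,2$ and $p^*=np/(n-p)$,
\[
\Big(\fint_B|u-u_B|^{p^*}\Big)^{1/p^*}\lesssim r\Big(\fint_B|\nabla u|^p\Big)^{1/p}.
\]
\item[c)] Positive harmonic functions on $B$ satisfy the Harnack inequality on $\frac12B$. A non-negative subsolution $v$ of a uniformly elliptic equation in divergence form on $B$ satisfies $\sup_{B/2}v^p\leq C\fint_Bv^p$ for every $p>0$, with $C$ depending on $p$ and the ellipticity.
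\item[d)] If $\omega$ is a harmonic field and $u$ a harmonic function on $B$, then
\[
|\omega(x)|^2\lesssim\fint_B|\omega|^2,\qquad|\nabla u(x)|\lesssim r^{-1}\sup_B|u|.
\]
\end{enumerate}
\end{Lem}

\begin{proof}
Part a) follows from \eqref{BG}. By the usual integration along geodesics \cite[Section 5.6.3]{SC}, \eqref{J} gives the weak $L^1$ and $L^2$ Poincar\'e inequalities on every ball whose double avoids $K$. With a), these self-improve to b) \cite[Sections 5 and 9]{HK}. Moser iteration gives c) \cite{SC}. Part d) follows from c) with $p=2/q$, Lemma \ref{bochner}, and the Caccioppoli inequality.
\end{proof}

\section{Geometry at infinity}\label{s3}

For $|x|\geq2$, set
\[
B_x=B(x,|x|/100),\qquad A(x)=\mu(B_x)/|x|.
\]
One may think of $A(x)$ as the cross-section of $M$ near $x$. A \emph{chain} is a sequence of points $y_i$ with $|y_i|\geq2$ and $d(y_i,y_{i+1})\leq|y_i|/1000$. Both $B_{y_i}$ and $B_{y_{i+1}}$ then contain $\frac12B_{y_i}$. By Lemma \ref{remote}, $A(y_i)\simeq A(y_{i+1})$, and for $p=1,2$,
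\begin{equation}\label{step}
|u_{B_{y_i}}-u_{B_{y_{i+1}}}|^p\lesssim\frac{|y_i|^{p-1}}{A(y_i)}\int_{B_{y_i}\cup B_{y_{i+1}}}|\nabla u|^p.
\end{equation}
A minimising geodesic from $o$ can be followed by a chain that has boundedly many points in each dyadic annulus.

\begin{Lem}\label{mono}
If $z$ lies on a minimising geodesic from $o$ to $x$ and $|z|\geq2$, then $A(z)\lesssim A(x)$. In particular $\mu(B_x)\gtrsim|x|$, and every end has infinite volume.
\end{Lem}

\begin{proof}
If $|z|\geq|x|/4$, use a chain. Otherwise $B_z$ is disjoint from $B_x$. It lies in $B(x,|x|-1)$, which avoids $K$, and in a shell centred at $x$ of thickness $|z|/50$. By \eqref{BG}, $\mu(B_z)\lesssim\mu(B_x)|z|/|x|$.
\end{proof}

Cover the sphere $\{|x|=2\}$ by finitely many closed subsets $P_1,\dots,P_m$ of diameter at most $1$. Let $Z_i$ be the set of points that are joined to $o$ by a minimising geodesic through $P_i$. For $x,y\in Z_i$ we have $d(x,y)\leq|x|+|y|-3$, so the minimising geodesics from $x$ to $y$ avoid $K$. By \eqref{BG},
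\begin{equation}\label{sector}
\mu\big(Z_i\cap B(o,3R)\big)\lesssim\eps^{-n}V(x,\eps R),\qquad x\in Z_i\cap B(o,3R),\quad0<\eps\leq1.
\end{equation}
The next lemma is Liu's ball covering theorem \cite{Liu} in our setting.

\begin{Lem}\label{cover}
For $\eps\in(0,1/100]$ and $R\geq4$, every subset of $\{R\leq|x|\leq2R\}$ is covered by at most $C_\eps$ balls of radius $\eps R$ centred in it.
\end{Lem}

\begin{proof}
It suffices to bound the number of disjoint balls of radius $\eps R/2$ centred in the annulus. Let $Z_i'=Z_i\cap B(o,3R)$. Label each ball $B$ by an index $i$ for which $\mu(Z_i')$ is largest among the sets $Z_k'$ that meet $B$. By \eqref{sector} and Lemma \ref{remote}\,a), $\mu(B)\gtrsim\eps^n\mu(Z_i')$. All balls with label $i$ lie in a set of measure at most $m\,\mu(Z_i')$, so their number is $\lesssim m\eps^{-n}$.
\end{proof}

If $\alpha$ is a smooth closed $1$-form with compact support, let $\Pi\alpha$ be its orthogonal projection onto $(d\mathcal D)^\perp$ in $L^2$. It is an $L^2$ harmonic field, and $\alpha-\Pi\alpha$ is exact.

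\begin{Lem}\label{finite}
The elements of $\Ker_{L^2}(\D)$ tend to zero at infinity, and this space is finite-dimensional. For $R$ large enough, every smooth closed compactly supported $1$-form that vanishes on $B(o,R)$ is exact.
\end{Lem}

\begin{proof}
The first claim follows from Lemmas \ref{remote}\,d) and \ref{mono}. By Lemma \ref{bochner} and the maximum principle, $\sup_M|\omega|\lesssim\max_K|\omega|$ on $\Ker_{L^2}(\D)$. Elliptic estimates show that the unit ball for the norm $\max_K|\omega|$ is totally bounded, so the dimension is finite. Using $\Pi$, we see that the image of $H^1_c(M)$ in $H^1(M)$ is finite-dimensional. The classes in this image that are trivial on $B(o,R)$ form subspaces which decrease to $\{0\}$ as $R\to\infty$. They are therefore equal to $\{0\}$ for large $R$.
\end{proof}

\emph{In the rest of this section and in Section \ref{s4}, $M$ has only one end.} Let $U_R$ be the unbounded component of $\{|x|>R\}$, and let $\Sigma_R=\partial U_R\subset\{|x|=R\}$. The set $M\setminus U_R$ is compact, although it may be much larger than $B(o,R)$. Every ray from $o$, and every minimising geodesic from $o$ to a point of $U_R$, passes through $\Sigma_R$. Fix a ray $\gamma$ from $o$ and set
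\[
a(t)=A(\gamma(t)).
\]
Then $a(2t)\simeq a(t)$, and $a(t)\lesssim a(t')$ for $t\leq t'$ by Lemma \ref{mono}.

\begin{Pro}\label{spheres}
There is $R_0\geq4$ such that the following hold for all $r\geq R_0$.
\begin{enumerate}
\item[a)] $\Sigma_r$ is connected, and any two of its points are joined by a chain in $\Sigma_r$ with boundedly many points. In particular $A\simeq a(r)$ on $\Sigma_r$.
\item[b)] $V(o,r)\simeq ra(r)$. In particular $\int^\infty dt/a(t)<\infty$.
\item[c)] If $x\in\overline{U_r}$, $|x|\leq2r$ and $R\geq2r$, then
\[
|u_{B_x}-u_{B_{\gamma(R)}}|^2\lesssim\int_r^R\frac{dt}{a(t)}\int_M|\nabla u|^2,\qquad u\in W^{1,2}_{loc}.
\]
\end{enumerate}
\end{Pro}

\begin{proof}
a) Suppose that $\Sigma_r$ is disconnected. Take $\psi\in C_0^\infty(M)$ which vanishes on $B(o,r/2)$, is locally constant near $\Sigma_r$, and is not constant on $\Sigma_r$. The form $\mathbf 1_{U_r}d\psi$ is smooth and closed. By Lemma \ref{finite}, it equals $d\xi$ if $r$ is large. Now $\xi$ is constant on $B(o,r)$ and $\xi-\psi$ is constant on $U_r$. The closures of both sets contain $\Sigma_r$, so $\psi$ is constant on $\Sigma_r$, a contradiction. The chains are provided by Lemma \ref{cover}.

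b) Each unbounded $Z_i$ contains the part beyond $P_i$ of a ray from $o$, and hence a point of $\Sigma_r$. By \eqref{sector} and a), $V(o,r)\lesssim1+ra(r)\lesssim ra(r)$. Conversely, $B_{\gamma(r/2)}\subset B(o,r)$. The last claim is \eqref{NP}.

c) Take a chain that goes radially from $x$ to $\Sigma_r$, then within $\Sigma_r$ to $\gamma(r)$, then along $\gamma$. The corresponding balls have bounded overlap. Apply \eqref{step} with $p=2$ and the Cauchy--Schwarz inequality.
\end{proof}

\begin{Rem}
Connectedness statements like a) were used by Li and Tam \cite{LT2} under the assumption that the first Betti number is finite. For $\Ric\geq0$ outside a compact set, bounds on that number have recently been obtained in \cite{B1}.
\end{Rem}

\section{Harmonic fields that vanish at infinity}\label{s4}

Fix a profile $S$ such that $S'(\theta)=\theta^{-1-1/n}$ for $\theta\geq2$. Then $S$ is bounded, and in the notation \eqref{not},
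\begin{equation}\label{struct}
s+|\Phi(\eta)|\lesssim1,\qquad|\eta|\lesssim1+(\Phi(\eta),\eta),\qquad\Lambda^n\lesssim1+\theta.
\end{equation}
Also, $s<1$ if and only if $\theta<1$. Nonlinearities that degenerate this slowly are familiar from variational problems with linear growth \cite{Bi}. In this section, a \emph{solution} is a smooth $1$-form $\eta$ on $M$ such that
\[
d\eta=0,\qquad d^*\Phi(\eta)=0.
\]
We begin with two a priori estimates.

\begin{Lem}\label{epsreg}
There is $\eps_0>0$ with the following property. If $\eta$ is a solution, $B=B(x,r)$ is remote, and
\[
\eps:=\fint_B\big(s^2+r^2|\nabla s|^2\big)\leq\eps_0,
\]
then $s(x)<1$.
\end{Lem}

\begin{proof}
\underline{Step 1: reduction to exact forms.} We use an averaging argument from \cite{KW}. Let $\hat B$ be the ball of radius $r$ about a lift of $x$ to the universal cover. Let $m$ be the largest number of preimages in $\hat B$ of a point of $B$. Lifting paths shows that every point of $B$ has at least $m$ preimages in $3\hat B$. Hence $m\mu(B)\leq\mu(3\hat B)\lesssim\mu(\hat B)$, and $\fint_{\hat B}f\lesssim\fint_Bf$ for every $f\geq0$ on $M$. We may therefore work on the universal cover and assume that $\eta=du$. Normalise $u$ so that $0$ is a median of $u$ on $B$.

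\underline{Step 2: $|u|\leq2r$ on $\frac12B$.} The function $f=(1-s)_+\min(u_+/r,1)$ vanishes on at least half of $B$. It satisfies $r|\nabla f|\lesssim r|\nabla s|+s^{1/q}$, and $f+s\geq1$ on $\{u>r\}$. The $L^1$ Poincar\'e inequality gives
\begin{equation}\label{m0}
\mu(B\cap\{u>r\})\lesssim\eps^{1/(2q)}\mu(B).
\end{equation}
For $j\geq0$, set
\[
k_j=(2-2^{-j})r,\qquad B_j=\tfrac12(1+2^{-j})B,\qquad m_j=\frac{\mu(B_j\cap\{u>k_j\})}{\mu(B)}.
\]
Let $u_j=\min((u-k_j)_+,k_{j+1}-k_j)$. Let $\chi_j$ be a cut-off function supported in $B_j$, equal to $1$ on $B_{j+1}$, with $|\nabla\chi_j|\lesssim2^j/r$. Then $u_j|\nabla\chi_j|\lesssim1$. Since $\Phi$ is bounded, testing the equation with $\chi_ju_j$ gives $\fint_B\chi_j(\Phi(du),du_j)\lesssim m_j$. By \eqref{struct}, $\fint_B|\nabla(\chi_ju_j)|\lesssim m_j$. Lemma \ref{remote}\,b) with $p=1$ now yields
\[
m_{j+1}^{1-1/n}\lesssim2^jm_j.
\]
If $\eps_0$ is small, then $m_0$ is small by \eqref{m0}, and this recursion forces $m_j\to0$. Thus $u\leq2r$ on $\frac12B$. The same argument applies to $-u$.

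\underline{Step 3: conclusion.} Test the equation with $\chi u$, where $\chi$ is a cut-off function between $\frac14B$ and $\frac12B$. By Step 2 and \eqref{struct}, $\fint_{B/4}\theta\lesssim1$, and so $\fint_{B/4}\Lambda^n\lesssim1$.

By Lemma \ref{bochner}, $s^p$ is a subsolution for $\dv(\B\nabla\cdot)$ on $B$ for every $p\geq1$. Hence, for any cut-off function $\chi$ supported in $\frac14B$,
\[
\int\chi^2|\nabla s^p|^2\leq4\int\Lambda\,s^{2p}|\nabla\chi|^2.
\]
By the Sobolev and H\"older inequalities, with norms taken for the measure $\mu/\mu(B)$,
\[
\|\chi s^p\|_{\frac{2n}{n-2}}\lesssim(1+r\|\nabla\chi\|_\infty)\,\|\mathbf 1_{\supp\chi}\,s^p\|_{\frac{2n}{n-1}}.
\]
Iterating with $p=(\frac{n-1}{n-2})^j$ gives $s(x)\lesssim\|\mathbf 1_Bs\|_{2n/(n-1)}$. Since $s$ is bounded, this is $\lesssim\eps^{(n-1)/(2n)}$, and $s(x)<1$ if $\eps_0$ is small.
\end{proof}

\begin{Lem}\label{core}
Every solution satisfies $\max_K\theta\lesssim\big(1+\int_{B(o,2)}\theta\big)^2$.
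\end{Lem}

\begin{proof}
By \eqref{boch}, $\dv(\B\nabla s)\geq-C$. Let $\vartheta=\max(\theta,2)$. On $\{\theta>2\}$ we have $\nabla s=b\nabla\vartheta$, where $b\simeq\vartheta^{-1-1/n}$ and $\Lambda b\simeq\vartheta^{-1}$. Test with $\chi^2(\vartheta^p-2^p)$, where $p\geq1$ and $\chi$ is supported in $B(o,2)$. The Cauchy--Schwarz inequality for $\B$ gives, uniformly in $p$,
\[
\int\chi^2\vartheta^{p-2-1/n}|\nabla\vartheta|^2\lesssim\int(\chi^2+|\nabla\chi|^2)\vartheta^p.
\]
With $\sigma=\frac n{n-2}$, the Sobolev inequality on $B(o,2)$ yields
\[
\Big(\int\chi^{2\sigma}\vartheta^{\sigma(p-1/n)}\Big)^{1/\sigma}\lesssim p^2\int(\chi^2+|\nabla\chi|^2)\vartheta^p.
\]
The exponents $p_j=\frac12(1+\sigma^j)$ satisfy $p_0=1$ and $p_{j+1}=\sigma(p_j-1/n)$. So the integrals $I_j=\int_{B(o,1+2^{-j})}\vartheta^{p_j}$ satisfy $I_{j+1}\leq(C^{j+1}I_j)^\sigma$, whence $I_j^{\sigma^{-j}}\lesssim I_0$. Letting $j\to\infty$ gives $\max_K\vartheta^{1/2}\lesssim I_0$.
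\end{proof}

The next proposition is where non-parabolicity plays its decisive role.

\begin{Pro}\label{confine}
There is $\rho\geq R_0$, depending only on $M$, such that every solution that tends to zero at infinity satisfies $\theta<1$ on $U_\rho$.
\end{Pro}

\begin{proof}
Test \eqref{boch} with the compactly supported function $(s-\delta)_+$, and let $\delta\to0$. Since $s\lesssim1$, we get $\int_M|\nabla s|^2\lesssim1$, with a constant independent of the solution. Let $x\in\Sigma_\rho$. By Proposition \ref{spheres}\,c) with $R\to\infty$, and the Poincar\'e inequality on $B_x$,
\[
\fint_{B_x}\big(s^2+\rho^2|\nabla s|^2\big)\lesssim\frac{\rho}{a(\rho)}+\int_\rho^\infty\frac{dt}{a(t)}\lesssim\int_\rho^\infty\frac{dt}{a(t)}.
\]
This tends to $0$ as $\rho\to\infty$, by Proposition \ref{spheres}\,b). For a large fixed $\rho$, Lemma \ref{epsreg} therefore gives $s<1$ on $\Sigma_\rho$. By \eqref{boch} and the maximum principle, $s<1$ on $U_\rho$.
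\end{proof}

Write $U=U_\rho$. Fix $\chi\in C_0^\infty(M)$ with $0\leq\chi\leq1$ and $\chi=1$ near $M\setminus U$. Fix also a smooth compact \emph{connected} domain $D\subset U$ that contains $\supp d\chi$.

\begin{Pro}\label{exist}
Let $\omega$ be a harmonic field that tends to zero at infinity. For every $L>0$ there is a smooth $z\in\mathcal D$ such that $L\omega+dz$ is a solution that tends to zero at infinity.
\end{Pro}

\begin{proof}
Suppose first that $\eta=\lambda\omega+dz$ is such a solution, with $0\leq\lambda\leq L$. By Proposition \ref{confine}, $|dz|\lesssim1+L$ on $D$, and hence $|z-z_D|\lesssim1+L$ on $D$. Here the constants may depend on $\omega$. Testing the equation with $\chi(z-z_D)$ gives
\[
\int\chi\,(\Phi(\eta),\eta)=\lambda\int\chi\,(\Phi(\eta),\omega)-\int(z-z_D)(\Phi(\eta),d\chi)\lesssim1+L.
\]
By \eqref{struct} and Lemma \ref{core}, there is a constant $C_1$ such that
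\begin{equation}\label{apriori}
\max_K\theta\leq C_1(1+L)^2.
\end{equation}

Now fix $T>C_1(1+L)^2$. Let $S_T$ be a profile that coincides with $S$ on $[0,T]$ and is affine near infinity, and let $\Phi_T$ be the corresponding map. On each fibre, the differential of $\Phi_T$ is symmetric with eigenvalues in $[c_T,1]$, for some $c_T>0$. For $\lambda\in[0,L]$, the form $\Phi_T(\lambda\omega)-\lambda\omega$ is supported in a fixed compact set. Hence
\[
F_\lambda(z)=\Phi_T(\lambda\omega+dz)-\lambda\omega
\]
belongs to $L^2$ for every $z\in\mathcal D$. It is continuous in $\lambda$ by dominated convergence. The map $z\mapsto\langle F_\lambda(z),d\,\cdot\,\rangle$ from $\mathcal D$ to its dual is Lipschitz and strongly monotone, uniformly in $\lambda$. It therefore has a unique zero $z_\lambda$, which is continuous in $\lambda$, and $z_0=0$.

Since $d^*\omega=0$, the form $\eta_\lambda=\lambda\omega+dz_\lambda$ satisfies $d^*\Phi_T(\eta_\lambda)=0$. This is a uniformly elliptic quasilinear equation with smooth coefficients. By interior regularity \cite[Chapter 4]{LU}, $z_\lambda$ is smooth and locally bounded in $C^2$, uniformly for $\lambda\in[0,L]$. Thus $\max_K\theta_\lambda$ is continuous in $\lambda$, where $\theta_\lambda=e^{-w}|\eta_\lambda|$.

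For the profile $S_T$ the function $\Lambda$ is bounded. Lemmas \ref{bochner} and \ref{remote}\,c) then give
\[
S_T(\theta_\lambda(x))^2\leq C_T\fint_{B_x}|\lambda\omega+dz_\lambda|^2.
\]
By Lemma \ref{mono}, the right-hand side tends to $0$ as $x\to\infty$. So $\eta_\lambda$ tends to zero at infinity, and $\sup_M\theta_\lambda=\max_K\theta_\lambda$ by the maximum principle.

If $\max_K\theta_\lambda\leq T$, it follows that $\Phi_T(\eta_\lambda)=\Phi(\eta_\lambda)$. Then $\eta_\lambda$ is a solution and \eqref{apriori} applies. The continuous function $\lambda\mapsto\max_K\theta_\lambda$ thus vanishes at $0$ and takes no value in $(C_1(1+L)^2,T]$. It stays below $T$ on $[0,L]$, and $z=z_L$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fields}]
For $L\geq1$, take $z$ from Proposition \ref{exist} and set $u_L=-z/L\in\mathcal D$. By Proposition \ref{confine}, the equation is linear on $U$. Thus $u_L$ is harmonic on $U$, and
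\begin{equation}\label{close}
|du_L-\omega|\lesssim1/L\qquad\text{on }U.
\end{equation}
Let $c_L$ be the mean of $u_L$ over $D$. By \eqref{close}, $u_L-c_L$ and $du_L$ are bounded on $D$, uniformly in $L$. Set
\[
y_L=u_L-\chi(u_L-c_L)\in\mathcal D.
\]
Since $y_L=c_L$ on $K$, non-parabolicity gives $|c_L|\lesssim\|dy_L\|_2$. The function $(1-\chi)u_L$ is a limit in $\mathcal D$ of test functions supported in $U$, so
\[
\int(1-\chi)|du_L|^2=\int u_L\,(du_L,d\chi)\lesssim1+|c_L|.
\]
As $dy_L=(1-\chi)du_L-(u_L-c_L)d\chi$, we obtain $\|dy_L\|_2^2\lesssim1+\|dy_L\|_2$.

Hence $(y_L)$ is bounded in $\mathcal D$, and it converges weakly to some $y$ along a sequence $L\to\infty$. By \eqref{close}, $u_L-c_L$ converges locally uniformly on $U$ to a primitive $u$ of $\omega$. So $y$ is equal to $(1-\chi)u$ plus a constant. It is smooth, and $\alpha=\omega-dy$ is closed and compactly supported.

It follows that $\omega\in L^2$ and, since $d^*\omega=0$, that $\omega=\Pi\alpha$. As $M$ has one end, a compactly supported exact form has a compactly supported primitive. If $\omega$ is exact, then so is $\alpha$, and therefore $\omega=\Pi\alpha=0$. The same remark shows that the map $H^1_c(M)\to\Ker_{L^2}(\D)$ induced by $\Pi$ is injective. It is surjective by Lemma \ref{finite} and the decomposition just proved.
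\end{proof}

\section{Proofs of Theorem \ref{main} and Corollary \ref{riesz}}\label{s5}

In the two lemmas of this section, $M$ has only one end. The first is a maximum principle for gradients that holds across $K$.

\begin{Lem}\label{maxp}
There exist $R_1\geq R_0$ and $C$ with the following property. Let $\Omega\supset B(o,R_1)$ be a bounded open set, let $u$ be harmonic near $\overline\Omega$, and set $v=(e^{-w}|\nabla u|)^q$. If $h\in C(\overline\Omega)$ is harmonic in $\Omega$ and $v\leq h$ on $\partial\Omega$, then $v\leq Ch$ in $\Omega$.
\end{Lem}

\begin{proof}
Let $e_K$ be the equilibrium potential of $K$. It is positive and superharmonic, equal to $1$ on $K$, and harmonic outside $K$. By non-parabolicity $\inf e_K=0$. The minimum principle on $M\setminus U_r$ shows that $\min_{\Sigma_r}e_K\to0$. By Proposition \ref{spheres}\,a) and the Harnack inequality, $\max_{\Sigma_r}e_K\to0$. By the maximum principle, $e_K$ tends to zero at infinity.

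Lemma \ref{bochner} gives $v\leq h+(\max_Kv)\,e_K$ on $\Omega$. We claim that $\max_Kv\lesssim h(o)$ if $R_1$ is large enough. Otherwise there are $\Omega_j\supset B(o,j)$, and $u_j$, $h_j$ as in the statement, with $\max_Kv_j=1$ and $h_j(o)\to0$. Since $h_j\geq0$, the Harnack inequality shows that $h_j\to0$ locally uniformly. A subsequence of $u_j-u_j(o)$ then converges in $C^1_{loc}$ to a harmonic function $u$ on $M$ with $\max_Kv=1$ and $v\leq e_K$. Thus $du$ is a non-zero exact harmonic field that tends to zero at infinity, contrary to Theorem \ref{fields}.

By the claim and the Harnack inequality in $B(o,R_1)$, we have $v\leq Ch$ on $K$, with $C\geq1$. The maximum principle on $\Omega\setminus K$ concludes the proof.
\end{proof}

The remaining obstacle to \eqref{VD} and \eqref{P} is that a bounded component of $\{|x|>r\}$ might extend to a distance $R$ much larger than $r$. The next lemma shows that the volume then grows only linearly between the scales $r$ and $R$.

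\begin{Lem}\label{finger}
If $r\geq2R_1$ and $x\in U_{r/2}\setminus U_r$, then $a(|x|)\lesssim a(r)\lesssim A(x)$.
\end{Lem}

\begin{proof}
A minimising geodesic from $o$ to $x$ meets $\Sigma_{r/2}$, so $A(x)\gtrsim a(r)$ by Lemma \ref{mono}. Let $R=|x|$, and let $\eps\in(0,1/10)$ be a constant to be chosen. Since $a$ is doubling, we may assume that $\eps R\geq4r$. Then $B(x,R/2)$ is disjoint from $U_r$.

\underline{Step 1: the gradient of $u=G(x,\cdot)$.} We claim that
\begin{equation}\label{upper}
|\nabla u(z)|\lesssim1/A(z)\qquad\text{if }|z|\geq2\text{ and }x\notin B_z.
\end{equation}
Recall that $\int_{\{k<u<k+t\}}|\nabla u|^2\leq t$ for all $k\in\R$ and $t>0$. Let $k$ be a median of $u$ on $B_z$. The Poincar\'e inequality, applied to $\min((u-k)_\pm,t)$, gives
\[
\mu(B_z\cap\{|u-k|>t\})\lesssim|z|^2/t.
\]
Hence $\big(\fint_{B_z}|u-k|^{1/2}\big)^2\lesssim|z|/A(z)$, and \eqref{upper} follows from Lemma \ref{remote}\,c) and d).

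For a lower bound, let $\psi=(1-d(\cdot,M\setminus U_r)/r)_+$. Then $\int(\nabla u,\nabla\psi)=\psi(x)=1$, and $\nabla\psi=0$ almost everywhere outside $U_r\cap B(o,2r)$. By Proposition \ref{spheres}\,b), there is $z_0\in U_r\cap B(o,2r)$ such that
\begin{equation}\label{lower}
|\nabla u(z_0)|\gtrsim1/a(r).
\end{equation}

\underline{Step 2: comparison.} Choose a smooth domain $\Omega_0$ with $B(x,R/20)\subset\Omega_0\subset B(x,R/10)$. Choose a smooth domain $\Omega_1$ that contains $M\setminus U_{\eps R}$ and lies in its $1$-neighbourhood. Set $\Omega=\Omega_1\setminus\overline{\Omega_0}$. Let $h_0$ be the continuous function equal to $1$ on $\Omega_0$, equal to $0$ outside $\Omega_1$, and harmonic in $\Omega$.

Comparison with a cut-off function supported in $B(x,R/5)$ shows that $\int|\nabla h_0|^2\lesssim A(x)/R$. Moreover $h_0=0$ on $B_{\gamma(2\eps R)}$. By the Harnack inequality on $B_{z_0}$ and Proposition \ref{spheres}\,c),
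\[
h_0(z_0)^2\lesssim\frac{\eps R}{a(r)}\cdot\frac{A(x)}R=\eps\,\frac{A(x)}{a(r)}.
\]
By \eqref{upper}, Lemma \ref{maxp} applies to $u$ on $\Omega$, with $h$ a constant multiple of $a(\eps R)^{-q}+A(x)^{-q}h_0$. Evaluating at $z_0$ and using \eqref{lower}, we get
\[
1\lesssim\Big(\frac{a(r)}{a(\eps R)}\Big)^q+\eps^{1/2}\Big(\frac{a(r)}{A(x)}\Big)^{q-1/2},
\]
with a constant independent of $\eps$. Since $a(r)\lesssim A(x)$, the last term can be absorbed when $\eps$ is small. For this fixed $\eps$, we conclude that $a(R)\lesssim a(\eps R)\lesssim a(r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly iii) implies ii). Under ii), the Harnack inequality shows that positive harmonic functions are constant. A non-parabolic manifold with at least two ends carries a non-constant positive harmonic function \cite{LT1}, so ii) implies i).

Assume i), and fix $R_2$ such that $M\setminus U_{R_1}\subset B(o,R_2)$. If $|x|\geq R_2$, there is $r=2^kR_1$, with $k\geq1$, such that $x\in U_{r/2}\setminus U_r$. Lemma \ref{finger} and Proposition \ref{spheres}\,b) give
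\begin{equation}\label{VC}
\mu(B_x)\simeq|x|\,a(|x|)\simeq V(o,|x|).
\end{equation}

\underline{Step 1: balls centred at $o$.} Let $R_2\leq|x|\leq R$, with $r$ as above, and set $c=u_{B_{\gamma(R)}}$. Take a chain $(y_i)$ that goes radially from $x$ down to $\Sigma_{r/2}$, within $\Sigma_{r/2}$ to $\gamma(r/2)$, and along $\gamma$ to $\gamma(R)$. The balls $B_{y_i}$ have bounded overlap. By Lemmas \ref{mono} and \ref{finger}, $A(y_i)\gtrsim a(r)\gtrsim a(|x|)$. So \eqref{step} with $p=1$ gives
\[
|u_{B_x}-c|\lesssim\frac1{a(|x|)}\int_{B(o,2R)}|\nabla u|,
\qquad\text{whence}\qquad
\int_{B_x}|u-c|\lesssim|x|\int_{B(o,2R)}|\nabla u|.
\]
By Lemma \ref{cover}, the set $\{R_2\leq|x|\leq R\}$ is covered by such balls $B_x$, with boundedly many in each dyadic annulus. On the fixed ball $B(o,R_2)$ we use the local inequality
\[
\int_{B(o,R_2)}|u-u_{B_{\gamma(R_2)}}|\lesssim\int_{B(o,2R_2)}|\nabla u|.
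\]
Summing a geometric series, we obtain
\begin{equation}\label{anchored}
\int_{B(o,R)}|u-c|\lesssim R\int_{B(o,2R)}|\nabla u|,\qquad R\geq R_2.
\end{equation}

\underline{Step 2: arbitrary balls.} We argue as in \cite{GS}. Doubling and the weak $L^1$ Poincar\'e inequality hold for remote balls by Lemma \ref{remote}. They hold by compactness for balls $B(x,t)$ with $|x|$ and $t$ bounded. For the remaining balls we may assume that $t\geq2R_2$ and $|x|\leq100t$.

Such a ball contains $B(o,t/2)$ if $|x|\leq t/2$, and contains $B_x$ otherwise. By \eqref{VC} and Proposition \ref{spheres}\,b), $V(x,t)\gtrsim V(o,102t)\geq V(x,2t)$. Also, \eqref{anchored} with $R=101t$ gives the weak $L^1$ Poincar\'e inequality on $B(x,t)$. Thus \eqref{VD} holds, and \eqref{P} follows by self-improvement \cite{HK}. This proves \eqref{LY}.

\underline{Step 3: the gradient estimate.} Let $u$ be harmonic in $B(x,t)$. We claim that
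\[
|\nabla u(x)|\lesssim t^{-1}\sup_{B(x,t)}|u|.
\]
If $t\leq8\max(|x|,R_1)$, this follows from Lemma \ref{remote}\,d) when $|x|\geq2$, and from local elliptic estimates when $|x|<2$. Otherwise $B(o,t/2)\subset B(x,t)$, and $\Omega=B(o,t/4)$ contains $x$ and $B(o,R_1)$. Lemma \ref{maxp} with $h$ constant gives $|\nabla u(x)|\lesssim\max_{\partial\Omega}|\nabla u|$, and Lemma \ref{remote}\,d) bounds the right-hand side as required.

The claim and the mean value inequality, which now holds on all balls, give \eqref{RH}. Hence \eqref{G} holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{riesz}]
We recalled in the introduction that \eqref{GBE} follows from \eqref{VD}, $(U\!E)$ and \eqref{G}. By \cite[Theorem 1.4]{ACDH}, these three properties also imply the stated equivalence of norms for all $p\in(1,\infty)$.
\end{proof}

\section{Proof of Theorem \ref{forms}}\label{s6}

We first state what we need from \cite{CDS}. Assume \eqref{VD}, $(U\!E)$ and \eqref{K}. Let $\mathcal W_0=\mathbf 1_{K_0}\Ric_-$ and $\mathcal H=\D+\mathcal W_0$. Let $H^1_0\subset L^2_{loc}$ be the completion of $C_0^\infty(T^*M)$ for the quadratic form of $\mathcal H$. Then:
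\begin{enumerate}
\item[(a)] The heat kernel of $\mathcal H$ satisfies the Gaussian upper estimate \cite[Proposition 2.3]{CDS}.
\item[(b)] If $\omega\in H^1_0$ and $\D\omega=0$, then $\omega=\mathcal H^{-1}\mathcal W_0\omega$ \cite[proof of Lemma 3.1]{CDS}.
\item[(c)] If every such $\omega$ is zero, then $\D$ is strongly subcritical and \eqref{vUE} holds \cite[Lemma 4.6 and Remark 1.5]{CDS}.
\end{enumerate}
Write $Q(\eta)=\|d\eta\|_2^2+\|d^*\eta\|_2^2$. If $M$ has several ends, let $\psi$ be a smooth function which, outside a compact set, equals $1$ on one unbounded component and $0$ on the others.

\smallskip
\underline{iii)$\Leftrightarrow$iv).} If $M$ has several ends, then $d\psi$ is non-trivial in $H^1_c(M)$, so both statements fail. If $M$ has one end, apply Theorem \ref{fields}.

\smallskip
\underline{iii)$\Rightarrow$i) and ii).} By Theorem \ref{main}, \eqref{VD} and $(U\!E)$ hold. Let $\omega\in H^1_0$ satisfy $\D\omega=0$, and let $\eta_j$ be test forms that converge to $\omega$ in $H^1_0$. Since $Q$ is dominated by the form of $\mathcal H$,
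\[
Q(\omega)=\lim_j\langle\omega,\D\eta_j\rangle=0.
\]
So $\omega$ is a harmonic field. By (a) and (b), for large $|x|$,
\[
|\omega(x)|\lesssim\int_0^\infty\frac{e^{-|x|^2/Ct}}{V(o,\sqrt t)}\,dt,
\]
which tends to zero at infinity by \eqref{NP}. Theorem \ref{fields} shows that $\omega\in L^2$, so $\omega=0$. Now (c) gives i) and ii).

\smallskip
\underline{i)$\Rightarrow$iii).} Together, \eqref{VD}, $(U\!E)$ and \eqref{vUE} imply \eqref{G} and \eqref{LY}; see \cite[Section 5.2]{CD} and \cite[Section 1.2]{CDS}. So $M$ has one end. If $\omega\in\Ker_{L^2}(\D)$, then
\[
|\omega(x)|=|e^{-t\D}\omega(x)|\lesssim V(x,\sqrt t)^{-1/2}\|\omega\|_2,
\]
and letting $t\to\infty$ gives $\omega=0$.

\smallskip
\underline{ii)$\Rightarrow$iii).} Strong subcriticality gives $\|\nabla\eta\|_2^2\lesssim Q(\eta)$ for test forms $\eta$. By Kato's inequality and non-parabolicity, for every compact set $E$,
\begin{equation}\label{hardy}
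\int_E|\eta|^2\leq C_E\,Q(\eta).
\end{equation}
Test forms are a form core for $\D$, so $\Ker_{L^2}(\D)=\{0\}$.

Suppose that $M$ has several ends. Applying \eqref{hardy} to $\eta=du$ gives $|\langle d\psi,du\rangle|\lesssim\|\Delta u\|_2$ for all $u\in C_0^\infty(M)$. By the Riesz representation theorem, there is $\xi\in L^2$ with $\Delta\xi=\Delta\psi$. Since $\Delta\psi\in L^2$ and $M$ is complete, $d\xi\in L^2$. Thus $d(\psi-\xi)$ is an $L^2$ harmonic form, and it must vanish. So $\psi$ differs from a constant by an $L^2$ function. This is impossible, because every end has infinite volume by Lemma \ref{mono}. \qed

\section{Optimality of the constant}\label{s7}

\begin{Pro}\label{sharp}
For every $n\geq3$ and $\eps>0$, there is a complete non-parabolic $n$-manifold with only one end which does not satisfy \eqref{LY}, and on which
\[
\sup_{x\in M}\int_MG(x,y)W(y)\,d\mu(y)<\frac{n-1}{n-2}+\eps.
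\]
\end{Pro}

\begin{proof}
Let $\delta\in(0,1)$. Let $f$ be a smooth even convex function with $f(t)=1+|t|$ for $|t|\geq\delta$. The metric $dt^2+f(t)^2g_{\mathbb S^{n-1}}$ joins two copies of $\R^n\setminus B(0,1+\delta)$ by a neck. Since $|f'|\leq1$, its negative Ricci curvature is $W=(n-1)f''/f$.

Let $\zeta=\zeta_0\circ f$, where $\zeta_0\geq0$ is a fixed smooth function, equal to $1$ on $[2,3]$ and supported in $[1,4]$. The function
\[
\Psi(t)=\int_{|t|}^\infty f(\tau)^{1-n}\Big(\int_0^\tau(W+\delta\zeta)f^{n-1}\Big)d\tau
\]
satisfies $\Delta\Psi=W+\delta\zeta$, and it is a multiple of $f^{2-n}$ where $f\geq4$. We have $f\geq1+|t|$ and $\int_0^\infty Wf^{n-1}\leq(n-1)(1+\delta)^{n-2}$. Hence
\[
0<\Psi\leq\frac{n-1}{n-2}+C\delta.
\]

Let $M$ consist of two copies of $\R^n$, joined by such a neck at each of the points $x_i=L^ie_1$, $i\geq1$, where $L$ is large. It has only one end. Let $\Psi_i$ be the function $\Psi$ centred at the $i$-th neck, modified as follows near each $x_k$ with $k\neq i$. Using a cut-off function in the shells $\{2\leq|x-x_k|\leq3\}$, we make it constant inside these shells and on the $k$-th neck, equal to its original value at $x_k$. This changes $\Delta\Psi_i$ by $O(|x_i-x_k|^{1-n})$ on the shells.

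For $L$ large, the sum of these errors is absorbed by the terms $\delta\zeta$. Then $\Psi_*=\sum_i\Psi_i$ satisfies
\[
\Delta\Psi_*\geq W,\qquad0<\Psi_*\leq\frac{n-1}{n-2}+C'\delta.
\]
So $M$ is non-parabolic and $GW\leq\Psi_*$, which gives the required bound when $\delta$ is small.

Finally, let $u$ equal $1$ on one copy of $\R^n$ and $-1$ on the other, with the same interpolation on each neck. On a ball $B$ with fixed centre and large radius $R$, we have $\int_B|u-u_B|^2\gtrsim R^n$ and $R^2\int_B|\nabla u|^2\lesssim R^2\log R$. So \eqref{P} fails, and therefore \eqref{LY} fails.
\end{proof}

\end{document}
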